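\documentclass[a4paper,USenglish]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\nats}{\mathbb{N}}
\renewcommand{\phi}{\varphi}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\F}{\mathop{\mathbf{F}\vphantom{a}}\nolimits}
\newcommand{\G}{\mathop{\mathbf{G}\vphantom{a}}\nolimits}
\newcommand{\X}{\mathop{\mathbf{X}\vphantom{a}}\nolimits}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\existsqp}{\tilde{\exists}}
\newcommand{\forallqp}{\tilde{\forall}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\tsys}{\mathfrak{T}}
\newcommand{\traces}{\mathrm{Tr}}
\newcommand{\autb}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\prophy}{\mathfrak{P}}
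\newcommand{\game}{\mathcal{G}}
\newcommand{\pgame}{\game(\tsys^{\calP},\phi^{\calP,\Xi})}
\newcommand{\iall}{I_{\forall}}
\newcommand{\iex}{I_{\exists}}
\newcommand{\propo}{\mathtt{p}}
\newcommand{\propq}{\mathtt{q}}
\newcommand{\markprop}{\mathtt{m}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\best}{\mathrm{best}}
\newcommand{\frun}{\mathsf{run}}
\newcommand{\facc}{\mathsf{acc}}
\newcommand{\fle}{\mathsf{le}}
\newcommand{\fpath}{\mathsf{path}}

\title{Greedy Prophecies:\\ A Short Completeness Proof for\\ Game-based Model-Checking of HyperQPTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Winter and Zimmermann characterize HyperQPTL model-checking by a game of imperfect information: for every finite system and every sentence, one can compute finitely many $\omega$-regular prophecies with which the existential players win exactly if the system satisfies the sentence.

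We give a short proof of this result that treats all quantifier prefixes and all $\omega$-regular properties at once. Each existential player follows a run of a nondeterministic B\"uchi automaton, and the prophecies tell her which transition leads to acceptance soonest. The only external fact used is the translation of QPTL into B\"uchi automata. Our prophecies also repair a defect of the original ones that appears with the prefix~$\forall\exists\forall\exists$.
\end{abstract}

\section{Introduction}

Many security requirements compare several executions of a system. The logic HyperLTL~\cite{CFKMRS} expresses such hyperproperties~\cite{CS} by quantifying over traces. For instance,
\[
\forall \pi.\ \exists \pi'.\ \G\bigl(\neg \mathtt{h}_{\pi'} \wedge (\mathtt{o}_\pi \leftrightarrow \mathtt{o}_{\pi'})\bigr)
\]
says that whatever is seen on the output~$\mathtt{o}$ could also have been produced without the secret input~$\mathtt{h}$. HyperQPTL~\cite{Rabe} adds quantifiers over propositions, so that traces can be compared by any $\omega$-regular relation.

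Coenen et al.~\cite{CFST} proposed checking $\forall^*\exists^*$-sentences with a game in which Falsifier builds the universal traces and Verifier builds the existential ones, both step by step. A win for Verifier proves the sentence. But she may lose although the sentence is true, because her correct move can depend on steps that Falsifier has yet to take. Prophecies~\cite{AL,CFST} supply the missing information: in each round, Falsifier answers fixed questions about the remainder of his traces, and he forfeits the play if an answer is wrong. Beutner and Finkbeiner~\cite{BF22} proved that finitely many $\omega$-regular questions always suffice for $\forall^*\exists^*$-sentences. Kuske, Winter, and Zimmermann~\cite{KWZ} have since carried this approach over to visibly pushdown specifications.

Longer quantifier prefixes call for several Verifiers, each of whom sees only her own trace and those quantified before it. Games of this kind were studied by Winter and Zimmermann~\cite{WZ} and by Beutner and Finkbeiner~\cite{BF25}. The main result of~\cite{WZ} is that computable $\omega$-regular prophecies make the game complete for all of HyperQPTL. The argument there, the only one we know of, has three stages. It handles safety automata by a nested induction over rounds and players, then deterministic one-pair Rabin automata by keeping the runs of several automata optimal simultaneously, and finally sketches how the players agree on pairs of general Rabin automata.

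What makes alternation hard can be seen in the sentence
\[
\phi_{\mathrm{ex}} = \forall \pi_0.\ \exists \pi_1.\ \forall \pi_2.\ \exists \pi_3.\ \propo_{\pi_3} \leftrightarrow \X(\propo_{\pi_1} \leftrightarrow \propo_{\pi_2}).
\]
The player building~$\pi_3$ has to know something about the future of~$\pi_1$. That trace is built by a teammate, whereas prophecies may only speak about the traces of Falsifier.

\subparagraph*{Our Contribution.}
We prove the main result of Winter and Zimmermann, for the same game and without any restriction on the sentence (Theorem~\ref{thm_main}). The proof has two steps.

First, we take a nondeterministic B\"uchi automaton that relates inputs to outputs, and single out one run per input: always take the transition that leads to an accepting transition soonest, and break ties in a fixed way. The statements ``this transition is the one to take'' are our prophecies. They, and the function computed by this greedy run, are defined by explicit QPTL formulas.

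Second, we go through the existential quantifiers from left to right and \emph{substitute} the functions found so far into the specification. Every Verifier then faces a problem whose only inputs are traces of Falsifier, and the first step solves it. We need no determinization, no separate treatment of safety, no Rabin pairs, and no invariant relating the runs of different players.

The ingredients of the first step are known. Ranking moves by the time until acceptance is what Beutner and Finkbeiner~\cite{BF22} do for deterministic automata, and~\cite{WZ} builds on this. Selecting a canonical accepting run is the classical way to uniformize $\omega$-regular relations~\cite{Siefkes,LS} (see~\cite{CL} for a survey), and Kuperberg et al.~\cite[Section~5.3]{KNPS} obtain uniformization by transducers whose lookahead is given by a Wilke algebra. Lemmas~\ref{lem_accept} and~\ref{lem_define} amount to such a uniformization theorem, which we prove from scratch. Our point is that, with substitution, nothing more is required.

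The theorem asserts that suitable prophecies can be computed, and ours differ from those of~\cite{WZ}. Some change is necessary: the prophecies defined there quantify existentially over the traces of the teammates, and Remark~\ref{rem_original} shows that they can fail for~$\phi_{\mathrm{ex}}$.

\section{Preliminaries}

\subparagraph*{Traces, Transition Systems, and Automata.}
For an infinite word~$w = w(0)w(1)\cdots$, we write $w[n,\infty)$ for its suffix from position~$n$. A tuple of infinite words is identified with the corresponding word of tuples. A \emph{trace} is an infinite word over~$2^{\ap}$, for a finite set~$\ap$ of propositions.

A \emph{transition system}~$\tsys = (V,E,V_I,\lambda)$ is a finite directed graph~$(V,E)$ without dead ends, with initial vertices~$\emptyset \neq V_I \subseteq V$ and a labelling~$\lambda\colon V \to 2^{\ap}$. Its \emph{paths} are infinite and start in~$V_I$. Applying $\lambda$ letter by letter to its paths gives the set~$\traces(\tsys)$ of its traces.

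A (nondeterministic) \emph{B\"uchi automaton}~$\autb = (Q,\Sigma,q_I,\Delta,F)$ has a finite set~$Q$ of states, a finite alphabet~$\Sigma$, an initial state~$q_I$, transitions~$\Delta \subseteq Q \times \Sigma \times Q$, and accepting transitions~$F \subseteq \Delta$. Let $\Delta_q$ be the set of transitions leaving~$q$, and $\tgt(e)$ the target of~$e$. By adding a rejecting sink, we ensure that no~$\Delta_q$ is empty. A \emph{run} is a word~$r \in \Delta^\omega$ with $r(n+1) \in \Delta_{\tgt(r(n))}$ for all~$n$; it may start in any state. It is \emph{accepting} if $r(n) \in F$ for infinitely many~$n$. The automaton accepts the words that label accepting runs starting in~$q_I$. Languages of such automata are called \emph{$\omega$-regular}.

\subparagraph*{QPTL and HyperQPTL.}
QPTL formulas are built according to
\[
\psi ::= \propo_\pi \mid \propq \mid \neg\psi \mid \psi \vee \psi \mid \X\psi \mid \psi \U \psi \mid \existsqp \propq.\ \psi \mid \forallqp \propq.\ \psi .
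\]
A trace variable~$\pi$ stands for a trace, and $\propo_\pi$ holds at position~$n$ if the $n$-th letter of that trace contains~$\propo \in \ap$. A propositional variable~$\propq$ stands for an infinite sequence of truth values, and $\existsqp$ and $\forallqp$ range over all such sequences. The temporal operators, including the derived $\F$ and~$\G$, are those of LTL. Since they only look ahead, a formula holds at position~$n$ exactly if it holds at position~$0$ of the suffixes from~$n$. A formula \emph{defines} the set of values of its free variables for which it holds at position~$0$.

We freely use variables for infinite words over any finite alphabet. Such a variable abbreviates a tuple of propositional variables whose valuations are mapped onto the alphabet in a fixed way. A condition on the current letters of some words is then a Boolean formula, which we write in brackets. For example, the paths~$\rho$ of~$\tsys$ are defined by
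\[
\fpath(\rho) = [\rho \in V_I] \wedge \G \bigvee\nolimits_{(v,v') \in E} \bigl([\rho = v] \wedge \X[\rho = v']\bigr).
\]

\begin{proposition}[\cite{Buchi,SVW}]
\label{prop_buchi}
Given a QPTL formula, one can compute a B\"uchi automaton accepting the set it defines.
\end{proposition}

A \emph{HyperQPTL sentence} has the form $\phi = Q_0\pi_0 \cdots Q_{k-1}\pi_{k-1}.\ \psi$, where $Q_i \in \set{\exists,\forall}$ and $\psi$ is a QPTL formula with free variables among $\pi_0,\ldots,\pi_{k-1}$. We write $\tsys \models \phi$ if it is true at position~$0$ when the~$Q_i$ range over~$\traces(\tsys)$. For $-1 \le i < k$, let $\phi_i = Q_{i+1}\pi_{i+1} \cdots Q_{k-1}\pi_{k-1}.\ \psi$, so $\phi_{-1} = \phi$ and $\phi_{k-1} = \psi$. With $\tsys$ understood, $(t_0,\ldots,t_i) \models \phi_i$ means that $\phi_i$ is true when $\pi_0,\ldots,\pi_i$ stand for the traces~$t_0,\ldots,t_i$.

\subparagraph*{Skolem Functions.}
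Let $\iall$ and $\iex$ be the sets of indices of the universal and the existential quantifiers of~$\phi$. Given traces~$t_j$ for the universal variables, we write
\[
x_i = (t_j)_{j \in \iall,\ j < i}
\]
for the tuple of those preceding~$\pi_i$. Then $\tsys \models \phi$ if and only if there are \emph{Skolem functions}: maps~$x_i \mapsto t_i \in \traces(\tsys)$, one for each $i \in \iex$, such that $(t_0,\ldots,t_{k-1}) \models \psi$ for every choice of the universal traces in~$\traces(\tsys)$.

\section{Game-based Model-Checking for HyperQPTL}

This section recalls the game of Winter and Zimmermann~\cite{WZ} and their soundness argument. From now on, $\tsys = (V,E,V_I,\lambda)$ and $\phi = Q_0\pi_0 \cdots Q_{k-1}\pi_{k-1}.\ \psi$ are fixed. As in~\cite{WZ}, we assume $Q_0 = \forall$, which can be arranged with an unused variable. The quantifiers need not alternate strictly.

\subsection{The Model-Checking Game}

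The game~$\game(\tsys,\phi)$ is played by Falsifier against a coalition that has one member, Verifier~$i$, for each $i \in \iex$. They build paths~$\rho_0,\ldots,\rho_{k-1}$ of~$\tsys$. In Round~$n = 0,1,2,\ldots$, the vertices~$\rho_0(n),\ldots,\rho_{k-1}(n)$ are picked in this order, $\rho_i(n)$ by Falsifier if $i \in \iall$ and by Verifier~$i$ otherwise. The legal moves are the initial vertices in Round~$0$, and the successors of~$\rho_i(n-1)$ afterwards. The coalition wins the play if $(\lambda(\rho_0),\ldots,\lambda(\rho_{k-1})) \models \psi$.

A \emph{strategy} for Verifier~$i$ selects a legal move as a function of the vertices picked so far on $\rho_0,\ldots,\rho_i$. The other paths are hidden from her. A collection of strategies, one for each Verifier, is \emph{winning} if the coalition wins every play consistent with it.

In~\cite{WZ}, this game is presented on a finite graph whose positions also record, invisibly to the Verifiers, the state of a deterministic parity automaton for~$\psi$. As the information is hierarchical, the existence of a winning collection is decidable~\cite{PR,BMB}. Our proofs use neither of these facts.

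\subsection{The Model-Checking Game with Prophecies}

Prophecies are added by changing the system and the sentence.

\begin{definition}[System and property manipulation~\cite{WZ}]
\label{def_manip}
For each $j \in \iall$, let $P_j$ be a finite set of fresh propositions, the \emph{prophecy variables}, and let $\markprop_j$ be one more fresh proposition. Put $\calP = (P_j)_{j \in \iall}$. Let $\Xi$ assign to each $\propo \in P_j$ a QPTL formula~$\xi_\propo$ over~$\ap$, its \emph{prophecy}, whose free variables are among the~$\pi_\ell$ with $\ell \in \iall$ and $\ell \le j$.

The system~$\tsys^{\calP}$ has the vertices~$(v,A,j)$ with $v \in V$, $j \in \iall$, and $A \subseteq P_j$. Such a vertex is labelled by $\lambda(v) \cup A \cup \set{\markprop_j}$, is initial if $v$ is, and has an edge to each~$(v',A',j)$ with $(v,v') \in E$. The sentence~$\phi^{\calP,\Xi}$ is
\[
Q_0\pi_0 \cdots Q_{k-1}\pi_{k-1}.\ \Bigl( \bigwedge\nolimits_{j \in \iall} \bigl( (\markprop_j)_{\pi_j} \wedge \G \bigwedge\nolimits_{\propo \in P_j} (\propo_{\pi_j} \leftrightarrow \xi_\propo) \bigr) \Bigr) \rightarrow \psi .
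\]
\end{definition}

The first components of a path of~$\tsys^{\calP}$ form its \emph{underlying} path of~$\tsys$, whose trace we call the underlying trace. Both $\psi$ and the prophecies depend only on underlying traces. A play of~$\pgame$ is \emph{truthful} if it satisfies the premise above, i.e., if for all $j \in \iall$ and all~$n$, the vertex~$\rho_j(n)$ has the form~$(v,A,j)$ with $A = \set{\propo \in P_j \mid \xi_\propo \text{ holds at position } n}$. All other plays are won by the coalition.

\begin{lemma}[Soundness~\cite{WZ}]
\label{lem_sound}
For any $\calP$ and $\Xi$ as in Definition~\ref{def_manip}, if the coalition has a winning collection of strategies in~$\pgame$, then $\tsys \models \phi$.
\end{lemma}

\begin{proof}
Fix one path for each trace of~$\tsys$. Given $t_j \in \traces(\tsys)$ for $j \in \iall$, lift the path of~$t_j$ to a path~$\rho_j$ of~$\tsys^{\calP}$ by adding the true values of the prophecies for~$P_j$ and the index~$j$. By the restriction on free variables, $\rho_j$ depends only on the~$t_\ell$ with $\ell \le j$.

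Let Falsifier play these paths against the winning collection. For $i \in \iex$, the strategy of Verifier~$i$ determines $\rho_i$ from $\rho_0,\ldots,\rho_{i-1}$. So, by induction on~$i$, the path~$\rho_i$ and its underlying trace~$t_i$ depend only on~$x_i$. The play is truthful and won by the coalition, hence $(t_0,\ldots,t_{k-1}) \models \psi$. Thus, the maps~$x_i \mapsto t_i$ are Skolem functions.
\end{proof}

\section{\texorpdfstring{Complete Prophecies for $\omega$-Regular Properties}{Complete Prophecies for Omega-Regular Properties}}

In Section~\ref{subsec_single}, we construct prophecies that steer a single automaton. In Section~\ref{subsec_prefix}, we apply the construction once for each existential quantifier.

\subsection{A Single B\"uchi Automaton}
\label{subsec_single}

Let $\autb = (Q,\Gamma \times V,q_I,\Delta,F)$ be a B\"uchi automaton, and fix a linear order on~$\Delta$. A transition~$e$ labelled by~$(a,v)$ has \emph{input}~$\inp(e) = a$ and \emph{output}~$\out(e) = v$. Accordingly, a run has an input in~$\Gamma^\omega$ and an output in~$V^\omega$.

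We want to build an accepting run with a given input, one transition at a time. Merely keeping acceptance possible is not enough, as one might put off visiting~$F$ forever. So, for $e \in \Delta$ and $x \in \Gamma^\omega$, we measure the distance to~$F$ by
\[
d(e,x) = \min\set{ m \in \nats \mid \text{some accepting run $r$ with input $x$ has $r(0) = e$ and $r(m) \in F$} },
\]
where $\min\emptyset = \infty$. It is finite exactly if some accepting run with input~$x$ begins with~$e$.

\begin{definition}[Prophecies and greedy run]
\label{def_greedy}
Let $\best(q,x)$ be the first transition among those $e \in \Delta_q$ that minimize~$d(e,x)$. For $e \in \Delta_q$, let
\[
\prophy_e = \set{x \in \Gamma^\omega \mid \best(q,x) = e}.
\]
The \emph{greedy run}~$e_0e_1e_2\cdots$ for $x \in \Gamma^\omega$ is given by
\[
q_0 = q_I, \qquad e_n = \best(q_n, x[n,\infty)), \qquad q_{n+1} = \tgt(e_n).
\]
Its output is denoted by~$f_\autb(x)$.
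\end{definition}

Note that $\best(q,x)$ exists even if all distances are infinite, so $f_\autb\colon \Gamma^\omega \to V^\omega$ is total.

\begin{lemma}
\label{lem_accept}
If $\autb$ accepts $(x,y)$ for some~$y$, then it accepts $(x,f_\autb(x))$.
\end{lemma}

\begin{proof}
Consider the greedy run for~$x$ and put $d_n = d(e_n,x[n,\infty))$. By assumption and the choice of~$e_0$, we have $d_0 < \infty$. Suppose $d_n < \infty$, witnessed by the run~$r$. Then $r[1,\infty)$ is an accepting run from~$q_{n+1}$ with input~$x[n+1,\infty)$. By the choice of~$e_{n+1}$,
\[
d_{n+1} \le d(r(1), x[n+1,\infty)) < \infty,
\]
and if $d_n > 0$, then the middle term is at most~$d_n - 1$.

Hence, all~$d_n$ are finite, which implies $\inp(e_n) = x(n)$. Also, $d_n = 0$ for infinitely many~$n$, as natural numbers cannot decrease forever. Since $d_n = 0$ implies $e_n \in F$, the greedy run is an accepting run from~$q_I$ labelled by~$(x,f_\autb(x))$.
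\end{proof}

Next, we transcribe Definition~\ref{def_greedy} into QPTL.

\begin{lemma}
\label{lem_define}
From~$\autb$, one can compute QPTL formulas~$\xi_e(x)$ defining the sets~$\prophy_e$, and a QPTL formula~$\gamma_\autb(x,y)$ defining the relation~$y = f_\autb(x)$.
\end{lemma}

\begin{proof}
With $r$ and $r'$ ranging over~$\Delta^\omega$, let
\begin{align*}
\frun(r) &= \G \bigvee\nolimits_{e \in \Delta} \bigl([r = e] \wedge \X[r \in \Delta_{\tgt(e)}]\bigr),\\
\facc_e(r,x) &= [r = e] \wedge \frun(r) \wedge \G[\inp(r) = x] \wedge \G\F[r \in F],\\
\fle_{e,e'}(x) &= \forallqp r'.\ \Bigl( \facc_{e'}(r',x) \rightarrow \existsqp r.\ \bigl( \facc_e(r,x) \wedge ([r' \notin F] \U [r \in F]) \bigr) \Bigr).
\end{align*}
The until-formula says that $r$ reaches~$F$ no later than $r'$ does. Therefore, $\fle_{e,e'}(x)$ expresses $d(e,x) \le d(e',x)$, also when these values are infinite. So, for $e \in \Delta_q$, the set~$\prophy_e$ is defined by
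\[
\xi_e(x) = \bigwedge\nolimits_{e' \in \Delta_q} \fle_{e,e'}(x) \ \wedge \bigwedge\nolimits_{e' \in \Delta_q,\ e' < e} \neg\fle_{e',e}(x).
\]
The greedy run is the only run~$r$ from~$q_I$ with $x[n,\infty) \in \prophy_{r(n)}$ for all~$n$. Hence, we can take
\[
\gamma_\autb(x,y) = \existsqp r.\ \Bigl( [r \in \Delta_{q_I}] \wedge \frun(r) \wedge \G[\out(r) = y] \wedge \G\bigwedge\nolimits_{e \in \Delta}\bigl([r = e] \rightarrow \xi_e(x)\bigr) \Bigr). \qedhere
\]
\end{proof}

\subsection{Arbitrary Quantifier Prefixes}
\label{subsec_prefix}

For each $i \in \iex$, in increasing order, we construct a B\"uchi automaton~$\autb_i$ whose inputs are the tuples~$x_i$ of universal traces, and we write $f_i$ for~$f_{\autb_i}$. Suppose this has been done for all existential~$j < i$. Then $x_i$ determines all of $t_0,\ldots,t_{i-1}$ through the substitution
\begin{equation}
\label{eq_subst}
t_j = \lambda(f_j(x_j)) \qquad \text{for } j \in \iex .
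\end{equation}
We let $\autb_i$ be any B\"uchi automaton for
\[
R_i = \set{ (x_i,\rho_i) \mid \rho_i \text{ is a path of } \tsys \text{ and } (t_0,\ldots,t_{i-1},\lambda(\rho_i)) \models \phi_i }.
\]
Such an automaton can be computed by Proposition~\ref{prop_buchi}, because Lemma~\ref{lem_define} shows that $R_i$ is defined by
\[
\fpath(\rho_i) \wedge \existsqp (\rho_j)_{j \in \iex,\ j < i}.\ \Bigl( \widehat{\phi}_i \wedge \bigwedge\nolimits_{j \in \iex,\ j < i} \gamma_{\autb_j}(x_j,\rho_j) \Bigr).
\]
Here, $\widehat{\phi}_i$ is $\phi_i$ written in terms of paths: each trace quantifier~$Q_j\pi_j$ becomes a propositional quantifier of the same type over the words~$\rho_j$ satisfying $\fpath(\rho_j)$, and each atom~$\propo_{\pi_j}$ with $j \in \iex$ or $j > i$ becomes $[\propo \in \lambda(\rho_j)]$.

\begin{definition}[Prophecy construction]
\label{def_prophecies}
For $i \in \iex$, let $u(i)$ be the largest universal index below~$i$. For every $i \in \iex$ and every transition~$e$ of~$\autb_i$, the set~$P_{u(i)}$ contains a variable~$\propo_{i,e}$, whose prophecy is the formula~$\xi_e(x_i)$ that Lemma~\ref{lem_define} yields for~$\autb_i$. There are no other prophecy variables.
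\end{definition}

The components of~$x_i$ are the universal traces with index at most~$u(i)$, so these prophecies meet the requirement of Definition~\ref{def_manip}. Their construction does not presuppose $\tsys \models \phi$.

\begin{lemma}[Completeness]
\label{lem_complete}
Let $\calP$ and $\Xi$ be given by Definition~\ref{def_prophecies}. If $\tsys \models \phi$, then the coalition has a winning collection of strategies in~$\pgame$.
\end{lemma}

The Verifiers simply do what the prophecy variables say.

\begin{definition}[Strategy construction]
\label{def_strategy}
Verifier~$i$ stores a state~$q$ of~$\autb_i$, at first the initial one. In Round~$n$, she inspects the vertex~$\rho_{u(i)}(n)$, which has already been picked and is visible to her. If it carries $\propo_{i,e}$ for exactly one $e \in \Delta_q$, and $(\out(e),\emptyset,0)$ is a legal move, then she makes this move and stores~$\tgt(e)$. Otherwise, she makes the first legal move in some fixed order and keeps~$q$.
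\end{definition}

\begin{proof}[Proof of Lemma~\ref{lem_complete}]
Fix a play consistent with these strategies. We may assume that it is truthful. For $j \in \iall$, let $t_j \in \traces(\tsys)$ be the underlying trace of Falsifier's path~$\rho_j$. For $j \in \iex$, \emph{define} $t_j$ by~\eqref{eq_subst}, regardless of what the Verifiers have played.

We first show by induction on~$i$ that $(t_0,\ldots,t_i) \models \phi_i$, and that $f_i(x_i)$ is a path of~$\tsys$ if $i \in \iex$. For $i = -1$, this is the assumption~$\tsys \models \phi$. For $i \ge 0$, the induction hypothesis gives $(t_0,\ldots,t_{i-1}) \models Q_i\pi_i.\ \phi_i$. If $Q_i = \forall$, we instantiate $\pi_i$ by~$t_i$. If $Q_i = \exists$, then $(x_i,\rho) \in R_i$ for some~$\rho$. So Lemma~\ref{lem_accept} gives $(x_i,f_i(x_i)) \in R_i$, which is the claim. In the end, we obtain $(t_0,\ldots,t_{k-1}) \models \psi$.

It remains to see that the underlying path built by Verifier~$i$ is~$f_i(x_i)$. Let $e_n$ and $q_n$ be the transitions and states of the greedy run of~$\autb_i$ for~$x_i$. Suppose that she has played $(\out(e_m),\emptyset,0)$ in each Round~$m < n$ and now stores~$q_n$, as is the case for $n = 0$. By truthfulness, $\rho_{u(i)}(n)$ carries $\propo_{i,e}$ exactly if $x_i[n,\infty) \in \prophy_e$. Among the transitions leaving~$q_n$, this holds for~$e_n$ alone. The move~$(\out(e_n),\emptyset,0)$ is legal, because $f_i(x_i)$ is a path. So she makes this move and stores~$q_{n+1}$.

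Thus, the underlying traces of the play are $t_0,\ldots,t_{k-1}$. They satisfy~$\psi$, so the coalition wins.
\end{proof}

Lemmas~\ref{lem_sound} and~\ref{lem_complete} together give the characterization.

\begin{theorem}
\label{thm_main}
Given a transition system~$\tsys$ and a HyperQPTL sentence~$\phi$, one can compute finitely many prophecy variables~$\calP$ with $\omega$-regular prophecies~$\Xi$ such that $\tsys \models \phi$ if and only if the coalition has a winning collection of strategies in~$\pgame$.
\end{theorem}

Two remarks complete the comparison with~\cite{WZ}. Neither is needed for the proof.

\begin{remark}
For prefixes that do not alternate strictly, \cite{WZ} uses one Verifier for each maximal block of existential quantifiers. Theorem~\ref{thm_main} covers this variant, too. Our Verifiers for one block all observe the same paths outside the block, so a single player can simulate them all, and each of them can simulate that player.
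\end{remark}

\begin{remark}
\label{rem_original}
The substitution~\eqref{eq_subst} cannot be replaced by existential quantification, which is what Sections~4 and~5.1 of the arXiv version of~\cite{WZ} use. For the prefix~$\forall\exists\forall\exists$, a prophecy attached to~$\pi_2$ in Section~5.1 fixes the first vertices of four paths, and states of deterministic automata for $\phi_1$ and~$\phi_3$. It holds for~$(t_0,t_2)$ if \emph{there are} $t_1$ and~$t_3$ such that all four traces start at these vertices and both runs are accepting and optimal. A run is optimal if a certain value, which depends on the run alone, cannot be lowered by changing the last trace read by its automaton. Section~4 only asks that the run for~$\phi_3$ is accepting.

Let $\tsys$ have two initial vertices, labelled $\emptyset$ and~$\set{\propo}$, and all four edges. It satisfies the sentence~$\phi_{\mathrm{ex}}$ from the introduction. Here, $\phi_1$ is always true, so take a one-state automaton for it. For~$\phi_3$, take the natural safety automaton with five states: initial, ``equal next'', ``different next'', and two sinks. It is also a one-pair Rabin automaton. It ignores~$t_0$, and sees of $t_1$ and $t_2$ only whether their current letters agree.

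Now change $t_0$ at any positive positions, and flip~$\propo$ in both $t_1$ and~$t_2$ on any set of positive positions. For every~$t_3$, this leaves all runs of both automata unchanged. Hence, the prophecies attached to~$\pi_2$ depend only on the first letters of $t_0$ and~$t_2$. The same is true of those attached to~$\pi_0$, which involve only the one-state automaton. So Falsifier can be truthful without committing to any later move. He picks $t_2(1)$ after $t_3(0)$ and $t_1(1)$ are fixed, and can always violate~$\psi$. With these prophecies, the coalition therefore loses although $\tsys \models \phi_{\mathrm{ex}}$.
\end{remark}

\section{Conclusion}

Completeness of game-based model-checking for HyperQPTL follows from one rule for choosing a run of a B\"uchi automaton, applied once per existential quantifier. The proof also delivers the finite-state witnesses discussed in~\cite{WZ}. The strategy of Verifier~$i$ uses the states of~$\autb_i$ as memory. If $\tsys \models \phi$, then $\lambda \circ f_i$ is a Skolem function, and Definition~\ref{def_greedy} presents it as a letter-to-letter transducer with $\omega$-regular lookahead. Otherwise, the same applies to the negated sentence.

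Winter and Zimmermann ask whether complete prophecies can be constructed from nondeterministic automata. They can, since each~$\autb_i$ is an arbitrary B\"uchi automaton for~$R_i$. Complementation is not avoided, however, as it is used inside Proposition~\ref{prop_buchi}. With one prophecy per transition, our bound on the number of prophecies is nonelementary, as is theirs, and we leave open how many are necessary.

\begin{thebibliography}{99}

\bibitem{AL}
M.~Abadi and L.~Lamport.
The existence of refinement mappings.
\emph{Theoretical Computer Science}, 82(2), 1991.

\bibitem{BMB}
D.~Berwanger, A.~B. Mathew, and M.~van den Bogaard.
Hierarchical information and the synthesis of distributed strategies.
\emph{Acta Informatica}, 55(8), 2018.

\bibitem{BF22}
R.~Beutner and B.~Finkbeiner.
Prophecy variables for hyperproperty verification.
In \emph{CSF}, 2022. arXiv:2206.01797.

\bibitem{BF25}
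R.~Beutner and B.~Finkbeiner.
On hyperproperty verification, quantifier alternations, and games under partial information.
In \emph{FMCAD}, 2025. arXiv:2510.03942.

\bibitem{Buchi}
J.~R. B\"uchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, 1962.

\bibitem{CL}
A.~Carayol and C.~L\"oding.
Uniformization in automata theory.
In \emph{Logic, Methodology and Philosophy of Science: Proceedings of the 14th International Congress}, 2015.

\bibitem{CFKMRS}
M.~R. Clarkson, B.~Finkbeiner, M.~Koleini, K.~K. Micinski, M.~N. Rabe, and C.~S\'anchez.
Temporal logics for hyperproperties.
In \emph{POST}, 2014.

\bibitem{CS}
M.~R. Clarkson and F.~B. Schneider.
Hyperproperties.
\emph{Journal of Computer Security}, 18(6), 2010.

\bibitem{CFST}
N.~Coenen, B.~Finkbeiner, C.~S\'anchez, and L.~Tentrup.
Verifying hyperliveness.
In \emph{CAV}, 2019. arXiv:2005.07425.

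\bibitem{KNPS}
D.~Kuperberg, D.~Niwi\'nski, P.~Parys, and M.~Skrzypczak.
Generalised quantifiers based on Rabin-Mostowski index.
arXiv:2601.04739, 2026.

\bibitem{KWZ}
D.~Kuske, S.~Winter, and M.~Zimmermann.
Logics for context-free hyperproperties: Now with more decidability.
arXiv:2605.04657, 2026.

\bibitem{LS}
S.~Lifsches and S.~Shelah.
Uniformization and Skolem functions in the class of trees.
\emph{Journal of Symbolic Logic}, 63(1), 1998.

\bibitem{PR}
A.~Pnueli and R.~Rosner.
Distributed reactive systems are hard to synthesize.
In \emph{FOCS}, 1990.

\bibitem{Rabe}
M.~N. Rabe.
\emph{A Temporal Logic Approach to Information-flow Control}.
PhD thesis, Saarland University, 2016.

\bibitem{Siefkes}
D.~Siefkes.
The recursive sets in certain monadic second order fragments of arithmetic.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung}, 17, 1975.

\bibitem{SVW}
A.~P. Sistla, M.~Y. Vardi, and P.~Wolper.
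The complementation problem for B\"uchi automata with applications to temporal logic.
\emph{Theoretical Computer Science}, 49, 1987.

\bibitem{WZ}
S.~Winter and M.~Zimmermann.
Prophecies all the way: Game-based model-checking for HyperQPTL beyond $\forall^*\exists^*$.
In \emph{CONCUR}, pages 37:1--37:18, 2025. arXiv:2504.08575.

\end{thebibliography}

\end{document}
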